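\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lipc}{\mathrm{Lip}_c}

\begin{document}

\title{The Sharp Lower Bound for Torsional Rigidity in Terms of the Distance
to the Boundary
\thanks{2020 {\it Math Subject Classification.} Primary: 35J25, 49Q10;
Secondary: 35J92, 49Q22, 53C21.
\newline
{\it Key words}: Saint Venant problem, torsional rigidity, barrier function,
sublevel sets, nonsmooth domains, needle decomposition, Wasserstein distance}}
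\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve the Saint Venant problem $\Delta u=-1$ in $\Omega$, $u=0$ on
$\partial\Omega$. We prove that
\[
\int_\Omega u\,dx\geq\frac{n+1}{2n}\int_\Omega{\rm dist}\,(x,\partial\Omega)^2\,dx
\]
for every open set $\Omega\subseteq\R^n$ of finite measure, with equality
exactly when $\Omega$ is a disjoint union of balls. For simply connected
plane domains this was conjectured by Salakhudinov, and it was previously
known for convex domains. In the plane we also give an exact formula for the
difference of the two sides. The inequality extends, with the sharp constant,
to the $p$-Laplacian and to manifolds of nonnegative Ricci curvature. On a
closed manifold of this kind, the same argument shows that the best constant
in the estimate $W_2(\vol,\lambda)^2\leq C\|\lambda-\vol\|^2_{\dot H^{-1}}$
is $C=2n/(n+1)$, in place of Peyre's $C=4$.
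\end{abstract}

\section{Introduction}

\subsection{Background}

Given an open set $\Omega\subseteq\R^n$ of finite measure, let
$u\in W^{1,2}_0(\Omega)$ solve $\Delta u=-1$, and write
\[
T(\Omega):=\int_\Omega u\,dx,\qquad I(\Omega):=\int_\Omega\delta_\Omega^2\,dx,
\qquad \delta_\Omega(x):={\rm dist}\,(x,\R^n\setminus\Omega).
\]
The number $T(\Omega)$ is the torsional rigidity of $\Omega$. (Several of the
works cited below use this name for $4T(\Omega)$; we have converted their
constants.) Avkhadiev \cite{Av} discovered that $T$ and $I$ are comparable in
the class of simply connected plane domains, where
$\frac14 I\leq T\leq 16I$. Two questions arise:
\begin{enumerate}
\item[(i)] what is the best constant in the upper bound, and
\item[(ii)] what is the best constant in the lower bound?
\end{enumerate}
The upper bound needs some geometric hypothesis. For convex sets its sharp
form is $T\leq I$, due to Makai \cite{Ma} in the plane and to Prinari and
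Zagati \cite{PZ} in $\R^n$. Our subject is question (ii).

For simply connected plane domains Salakhudinov \cite{Sa1} improved
$\frac14$ to $\frac38$, by way of the conformal radius; see also \cite{Ku}.
For general domains in $\R^n$, Ba\~nuelos, van den Berg and Carroll
\cite{BBC} proved $T\geq\frac1{2n}I$. In \cite{Sa2} Salakhudinov formulated
the conjecture that the disc is extremal, that is,
\begin{equation}\label{conj}
T(\Omega)\geq\tfrac34\,I(\Omega)\quad
\mbox{for every simply connected }\Omega\subseteq\R^2,
\end{equation}
and verified it for special convex domains, including polygons circumscribed
about a circle. Very recently Perelmuter \cite{Per} proved that
\begin{equation}\label{main2}
T(\Omega)\geq\frac{n+1}{2n}\,I(\Omega)
\end{equation}
for all bounded convex $\Omega\subseteq\R^n$, and left the nonconvex case as
an open problem. His proof uses test functions depending on $\delta_\Omega$
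alone, as in P\'olya \cite{Po}, together with the Brunn--Minkowski inequality
for inner parallel sets. Such test functions cannot give \eqref{main2} in
general. They already fail for two disjoint balls of different radii, where
equality holds but $u$ is not a function of $\delta_\Omega$.

\subsection{Overview and motivation}

Our starting point is the work of Carbery, Maz'ya, Mitrea and Rule
\cite{CMMR} on the integrability of $u^{-\beta}$. They bound $u$ from below by
explicit barriers which carry the source term and live on model domains
inscribed in $\Omega$. In this way they show that $u$ behaves much better on
average than pointwise bounds by powers of $\delta_\Omega$ suggest. The
simplest of their barriers, from \cite[\S\,2]{CMMR}, gives
\begin{equation}\label{ball}
u(y)\geq\frac{1}{2n}\bigl(\delta_\Omega(x)^2-|x-y|^2\bigr),\qquad x,y\in\Omega.
\end{equation}
Taking $y=x$ yields $u\geq\delta_\Omega^2/(2n)$, which is optimal as a
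pointwise bound but misses \eqref{main2} by the factor $n+1$. We shall see
that the missing factor is recovered when \eqref{ball} is kept for all $y$.
In the plane, the upper envelope of these barriers is a test function which
produces exactly $\frac34I(\Omega)$, for every $\Omega$.

In higher dimensions we shrink the domain. Here is the heuristic picture.
Suppose that $\partial\Omega$ is smooth, and foliate $\Omega$ by the inner
normal segments along which $\delta_\Omega$ increases. Let $m_0(z)$ and
$m_1(z)$ be the volume and the integral of $\delta_\Omega$ carried by the
segment issuing from $z$, per unit area of the boundary. A one-dimensional
inequality gives $m_1\leq\frac{n}{n+1}m_0^2$. If $\partial\Omega$ moves
inwards with speed $1/m_0$, then
\[
-\dot T=\int_{\partial\Omega}\frac{|\nabla u|^2}{m_0}
\geq\frac{\bigl(\int_{\partial\Omega}|\nabla u|\bigr)^2}{\int_{\partial\Omega}m_0}
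=|\Omega|,\qquad
-\dot I=2\int_{\partial\Omega}\frac{m_1}{m_0}\leq\frac{2n}{n+1}\,|\Omega|.
\]
So $T-\frac{n+1}{2n}I$ does not increase while the domain shrinks away.

We do not attempt to construct this flow. Instead we minimise among open
subsets, and perform a single step at the minimiser, about whose boundary
nothing is known. Finitely many explicit functions take care of most of the
normal segments. The remainder of the boundary is handled by removing a
sublevel set $\{u\leq t\}$. The equation shows that this costs $O(t)$ in
energy, while \eqref{ball} shows that it changes $\delta_\Omega^2$ by at most
$2nt$ \emph{at every point}. These two facts take the place of a regularity
theory.

The argument allows the level of the boundary data to rise as the domain
shrinks, and it then says something about optimal transport. Peyre \cite{Pey}
proved that $W_2(\mu,\lambda)\leq2\|\lambda-\mu\|_{\dot H^{-1}(\mu)}$ for
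arbitrary measures on a manifold, and Ledoux \cite{Le} proved the analogous
estimate for $W_q$ with the factor $q$. When $\mu$ is the uniform measure on a
circle the factor is $1$; see \cite{Gr}. We find the best factor when $\mu$ is
the volume measure of any closed manifold with nonnegative Ricci curvature.
To our knowledge, it was not known even for the flat torus $\mathbb{T}^2$.

\subsection{Description of results and layout of the paper}

Throughout, $M$ is a complete connected Riemannian manifold without boundary,
of dimension $n\geq2$, with ${\rm Ric}\geq0$. The main example is $M=\R^n$. We
write $d$ for the distance, $|E|$ or $\vol(E)$ for the volume, and
$\delta_\Omega:=d(\cdot,M\setminus\Omega)$. Integrals are taken with respect
to volume unless another measure is shown. Fix $p\in(1,\infty)$, let
$q:=p/(p-1)$, and set
\begin{equation}\label{defT}
\J(\psi):=\int_M\Bigl(\psi-\frac1p|\nabla\psi|^p\Bigr),\qquad
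T_p(\Omega):=q\sup_{\psi\in\Lipc(\Omega)}\J(\psi)\in[0,+\infty],
\end{equation}
where $\Lipc(\Omega)$ consists of the Lipschitz functions with compact support
in $\Omega$. Thus $T_2=T$. With $\mathfrak{B}$ denoting the Beta function, put
\begin{equation}\label{defK}
K:=q\,n^q\,\mathfrak{B}(n,q)=\frac{n^q\,\Gamma(n)\,\Gamma(q+1)}{\Gamma(n+q)}.
\end{equation}
For $p=2$ we have $K=2n/(n+1)$.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] For every open set $\Omega\subsetneq M$,
\begin{equation}\label{mainp}
\int_\Omega\delta_\Omega^{\,q}\leq K\,T_p(\Omega).
\end{equation}
There is no $M$ on which $K$ can be replaced by a smaller constant.
\item[(ii)] If $M=\R^n$ and $|\Omega|<+\infty$, then equality holds in
\eqref{mainp} if and only if every component of $\Omega$ is a ball.
\item[(iii)] If $\Omega\subseteq\R^2$ is bounded and open, $p=2$, and
$b(y):=\frac14\max_{x\in\R^2}\bigl(\delta_\Omega(x)^2-|x-y|^2\bigr)$, then
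\begin{equation}\label{ident}
T(\Omega)=\frac34\int_\Omega\delta_\Omega^2+\int_\Omega|\nabla(u-b)|^2.
\end{equation}
\end{enumerate}
\end{theorem}

In particular \eqref{conj} and \eqref{main2} hold with no assumption on the
shape, the topology or the regularity of $\Omega$.

Next, let $M$ be compact and let $\lambda$ be a nonnegative Borel measure on
$M$ of total mass $|M|$. As usual, $W_q(\vol,\lambda)^q$ is the infimum of
$\int d(x,y)^q\,d\pi$ over all couplings $\pi$ of $\vol$ and $\lambda$, and
\[
\|\lambda-\vol\|_{\dot W^{-1,q}}:=\sup\Bigl\{\int_M\psi\,d(\vol-\lambda):\,
\psi\mbox{ Lipschitz},\ \|\nabla\psi\|_{L^p}\leq1\Bigr\}.
\]

\begin{theorem}\label{T2}
For $M$ and $\lambda$ as above,
\begin{equation}\label{Wq}
W_q(\vol,\lambda)^q\leq K\,\|\lambda-\vol\|^q_{\dot W^{-1,q}}.
\end{equation}
The constant $K$ is the best possible on each such $M$.
\end{theorem}

Section~\ref{s2} contains the barrier estimate and its consequences for
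sublevel sets. Section~\ref{s3} proves \eqref{ident}. This gives a short proof
of \eqref{conj} which is independent of the later sections. In
Section~\ref{s4} we construct the boundary layers which implement one step of
the flow. The external tool here is Klartag's needle decomposition \cite{Kl}.
Section~\ref{s5} proves an inequality for obstacle problems and deduces parts
(i) and (ii) of Theorem~\ref{T1}. Theorem~\ref{T2} is proved in
Section~\ref{s6}.

\section{Barrier functions and sublevel sets in arbitrary domains}\label{s2}

\begin{definition}
A nonempty open set $\Omega\subseteq M$ is called admissible if it is
relatively compact and not dense in $M$, or if $M=\R^n$ and $|\Omega|<+\infty$.
\end{definition}

If $\Omega$ is admissible, then $\delta_\Omega$ is bounded and the Poincar\'e
inequality holds in $W^{1,p}_0(\Omega)$. Hence $\J$ has a unique maximiser $u$
in this space, which satisfies
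\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\zeta=\int_\Omega\zeta,
\qquad\forall\,\zeta\in W^{1,p}_0(\Omega).
\end{equation}
It is standard that $u$ is nonnegative and continuous in $\Omega$, and that
$T_p(\Omega)=\int u=\int|\nabla u|^p$. Functions in $W^{1,p}_0(\Omega)$ are
always extended by zero. Set
\[
c_0:=n^{1-q}/q.
\]
For the unit ball $B$ of $\R^n$ we have $u=c_0(1-|x|^q)$, and therefore
\begin{equation}\label{ballvalues}
T_p(B)=\frac{n^{1-q}|B|}{n+q},\qquad
\int_B\delta_B^{\,q}=n|B|\,\mathfrak{B}(n,q+1)=K\,T_p(B).
\end{equation}
The following is the version of \eqref{ball} suited to our setting.

\begin{lemma}\label{barrier}
If $\Omega$ is admissible, then
$u(y)\geq c_0\bigl(\delta_\Omega(x)^q-d(x,y)^q\bigr)$ for all $x,y\in\Omega$.
\end{lemma}

\begin{proof}
Let $r:=d(x,\cdot)$, $B:=B(x,\delta_\Omega(x))$ and
$v:=c_0(\delta_\Omega(x)^q-r^q)$. Then
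$|\nabla v|^{p-2}\nabla v=-n^{-1}r\nabla r$ a.e. By the Laplacian comparison
theorem, $\Delta(r^2/2)\leq n$ in the sense of distributions
(\cite[Chapter~I]{SY}; in $\R^n$ this is an identity). Hence
\[
\int|\nabla v|^{p-2}\nabla v\cdot\nabla\zeta\leq\int\zeta
\quad\mbox{whenever }0\leq\zeta\in W^{1,p}_0(B).
\]
Take $\zeta:=(v-u)_+$, which lies in $W^{1,p}_0(B)$ since
$0\leq\zeta\leq v_+$, and subtract \eqref{weak}. The strict monotonicity of
$\xi\mapsto|\xi|^{p-2}\xi$ gives $\nabla\zeta=0$, so $\zeta=0$.
\end{proof}

In particular $u>0$ in $\Omega$. We now record the two properties of sublevel
sets mentioned in the introduction.

\begin{lemma}\label{sublevel}
Let $\Omega$ be admissible, $t>0$, and $U:=\{x\in\Omega:\,u(x)>t\}$. Then
\begin{equation}\label{sub}
\int_\Omega|\nabla\min\{u,t\}|^p\leq t\,|\Omega|,\qquad\mbox{and}\qquad
\delta_\Omega^{\,q}-\delta_U^{\,q}\leq t/c_0\ \mbox{ everywhere}.
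\end{equation}
In particular, $\delta_\Omega^{\,q}\leq t/c_0$ on $\Omega\setminus U$.
\end{lemma}

\begin{proof}
For the first estimate take $\zeta=\min\{u,t\}$ in \eqref{weak}. For the
second, suppose that $\delta_\Omega(x)^q-t/c_0=R^q$ with $R>0$. Then
$B(x,R)\subseteq U$ by Lemma~\ref{barrier}, so $\delta_U(x)\geq R$.
\end{proof}

\section{The case of an open set in the plane}\label{s3}

In this section $\Omega\subseteq\R^2$ is bounded and open, $p=2$, and
$\delta:=\delta_\Omega$. We connect $\delta^2$ to the envelope of the barriers
\eqref{ball} through the family
\[
H_s(y):=\max_{x\in\R^2}\Bigl(\delta(x)^2-\frac{|x-y|^2}{s}\Bigr),
\qquad 0<s\leq1.
\]
Each $H_s$ is nonnegative and Lipschitz, and vanishes outside $\Omega$. In
particular $b=H_1/4\in W^{1,2}_0(\Omega)$. When $\partial\Omega$ is replaced by
a finite set of points, this interpolation corresponds to the mixed complex of
\cite{Ed}. The proposition below was suggested by the formula in \cite{EGMN}
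expressing the integral of the squared distance as a sum over Delaunay
triangles.

\begin{proposition}\label{plane}
We have
$\displaystyle\int_\Omega\bigl(2b-|\nabla b|^2\bigr)=\frac34\int_\Omega\delta^2$.
\end{proposition}

\begin{proof}
The function
$\Phi(x):=\frac12(|x|^2-\delta(x)^2)=\sup_{z\notin\Omega}(x\cdot z-\frac12|z|^2)$
is convex. Hence each $w\in\R^2$ can be written uniquely as $w=x+z$ with
$z\in\partial\Phi(x)$. The map $x=x(w)$ is Lipschitz, and a.e.\ $Dx$ is
symmetric with $0\leq Dx\leq{\rm Id}$. For $0\leq s\leq1$ put
\[
y_s:=(1-s)x+sz,\qquad J_s:=\det\bigl((1-s)Dx+s({\rm Id}-Dx)\bigr)\geq0,
\]
\[
A(s):=\int_{\R^2}\delta(x)^2J_s\,dw,\qquad B(s):=\int_{\R^2}|x-z|^2J_s\,dw.
\]
If $x\notin\Omega$ then $\delta(x)=0$ and $z=x$, so both integrands have
bounded support. Thus $A$ and $B$ are polynomials of degree at most two.

For $0<s\leq1$ the expression defining $H_s(y)$ is concave in $x$. It is
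maximal at $x$ precisely when $y=(1-s)x+sz$ for some $z\in\partial\Phi(x)$.
Consequently
\begin{equation}\label{Hs}
H_s(y_s)=\delta(x)^2-s|x-z|^2.
\end{equation}
Let $0<s<1$. Then $w\mapsto y_s$ is a bi-Lipschitz map of $\R^2$ onto itself,
so $\int H_s\,dy=A(s)-sB(s)$. Moreover the maximiser is unique, so
$(\partial_sH_s)(y_s)=|x-y_s|^2/s^2=|x-z|^2$. Differentiating under the
integral sign we obtain the polynomial identity
\[
(A(s)-sB(s))'=B(s).
\]
Comparing the coefficients of $s^2$ shows that $B$ is affine. Therefore
\begin{equation}\label{trap}
A(1)-B(1)=A(0)+\tfrac12\bigl(B(0)+B(1)\bigr).
\end{equation}

It remains to identify the values at the endpoints, which we do by the area
formula. A point $x$ at which $\Phi$ is differentiable has exactly one preimage
under $y_0$, and there $|x-z|=\delta(x)$. Hence $A(0)=B(0)=\int\delta^2$. A
point $y$ at which $H_1$ is differentiable has exactly one preimage under
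$y_1$, since any maximiser $x$ satisfies $\nabla H_1(y)=2(x-y)$. Hence, by
\eqref{Hs}, $A(1)-B(1)=\int H_1$ and $4B(1)=\int|\nabla H_1|^2$. Now
\eqref{trap} gives
\[
\int\bigl(2b-|\nabla b|^2\bigr)=\tfrac12\bigl(A(1)-B(1)\bigr)-\tfrac14B(1)
=\tfrac34B(0).\qedhere
\]
\end{proof}

\noindent{\it Proof of Theorem~\ref{T1}(iii).} By \eqref{weak},
$\int|\nabla(u-b)|^2=T(\Omega)-\int(2b-|\nabla b|^2)$. Now apply
Proposition~\ref{plane}.\hfill$\Box$

\begin{remark}
{\rm For a slab in $\R^n$, the envelope of the barriers \eqref{ball} gives the
ratio $(2n-1)/n^2$ per unit area of the boundary. This is smaller than
$(n+1)/(2n)$ as soon as $n\geq3$, which is why a different construction is
needed below.}
\end{remark}

\section{Needles and boundary layers}\label{s4}

Let $f:M\to\R$ be $1$-Lipschitz. Call a nontrivial minimising geodesic segment
\emph{ascending} if $f$ increases along it at unit speed. A \emph{strain point}
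of $f$ is an interior point of an ascending segment. The set $\mathcal{S}_f$ of
strain points is partitioned into maximal open ascending geodesics, called the
\emph{needles} of $f$. An ascending segment containing a strain point lies in
the closure of the needle through that point. We parametrise each needle $N$ by
$\gamma_N$ with $f(\gamma_N(t))=t$, and then $\nabla f=\dot\gamma_N$ on $N$.
These facts are in \cite[\S\,2.1]{Kl}. We shall use the following result.

\begin{proposition}\label{needle}
{\rm(a) (\cite[Theorem~1.4]{Kl})} There are a measure $\nu$ on the set of
needles and measures $\mu_N$ such that, for each measurable $E\subseteq M$, the
map $N\mapsto\mu_N(E)$ is $\nu$-measurable and
\[
|E\cap\mathcal{S}_f|=\int\mu_N(E)\,d\nu(N).
\]
The union of a $\nu$-measurable family of needles is measurable. For
$\nu$-a.e.\ $N$, the measure $\mu_N$ is the image under $\gamma_N$ of
$h_N(t)\,dt$, where $h_N>0$ and $h_N^{1/(n-1)}$ is concave.

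{\rm(b) (\cite{FM}, \cite[\S\,3]{Kl})} The endpoints of ascending segments
which are not strain points form a set of measure zero.
\end{proposition}

For the rest of this section $\Omega$ is admissible and $\delta:=\delta_\Omega$.
Unless we say otherwise, $N$, $\nu$, $\mu_N$, $h_N$ refer to $f=\delta$. Every
point of $\Omega$ is joined to $\partial\Omega$ by an ascending segment. Hence
$\mathcal{S}_\delta$ is a subset of $\Omega$ of full measure, and each needle is
parametrised by a bounded interval $(0,\ell_N)$. By concavity the limit
$h_N(0):=h_N(0^+)$ exists and is finite. It may vanish, as it does at a
re-entrant corner. It is a measurable function of $N$, being the limit of
$j\,\mu_N(\{\delta<1/j\})$ as $j\to\infty$.

The constant $K$ enters through an elementary comparison with cones.

\begin{lemma}\label{oneD}
Let $h>0$ on $(0,\ell)$, $\ell<+\infty$, with $h^{1/(n-1)}$ concave. Put
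$m:=\int_0^\ell h$ and $\sigma:=h(0)/m$. Then
\[
\int_0^\ell(\sigma t)^{q-1}h(t)\,dt\leq\frac Kq\,m,
\]
with equality if and only if $h(0)>0$ and $h(t)=h(0)(1-t/\ell)^{n-1}$.
\end{lemma}

\begin{proof}
We may assume that $\sigma>0$. Let $L:=n/\sigma$ and
$h_*(t):=h(0)(1-t/L)_+^{n-1}$, so that $\int_0^\infty h_*=m$. Concavity gives
$h(t)\geq h(0)(1-t/\ell)^{n-1}$, whence $\ell\leq L$. On $(0,\ell)$ the function
$h^{1/(n-1)}-h_*^{1/(n-1)}$ is concave, and it tends to $0$ at the origin.
Extending $h$ by zero, we thus find $t_0$ such that $h\geq h_*$ on $(0,t_0)$ and
$h\leq h_*$ on $(t_0,\infty)$. It follows that
\[
\int_0^\infty t^{q-1}(h-h_*)\,dt
=\int_0^\infty(t^{q-1}-t_0^{q-1})(h-h_*)\,dt\leq0,
\]
with equality only if $h=h_*$ a.e. Finally,
$\int_0^\infty(\sigma t)^{q-1}h_*\,dt=\sigma^{q}L^q\,\mathfrak{B}(n,q)\,m=Km/q$.
\end{proof}

Next we estimate the volume of a thin shell inside a union of inscribed balls,
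counting only the part which is close to $\partial\Omega$. For a nonempty
compact set $X\subseteq\mathcal{S}_\delta$ define
\begin{equation}\label{fX}
f_X(y):=\max_{x\in X}\bigl(\delta(x)-d(x,y)\bigr),\qquad y\in M.
\end{equation}
This function is $1$-Lipschitz, $f_X\leq\delta$, and $\{f_X\geq0\}$ is compact.

\begin{lemma}\label{shell}
Let $g>0$, let $\theta_\eps\to0$ as $\eps\to0^+$, and put
$S_\eps:=\{0<f_X<\eps g\}\cap\{\delta\leq\theta_\eps\}$. Then
\[
\limsup_{\eps\to0^+}\frac{|S_\eps|}{\eps}\leq
g\int_{\{N:\,N\cap X\neq\emptyset\}}h_N(0)\,d\nu(N).
\]
\end{lemma}

\begin{proof}
Write $f:=f_X$ and $\rho:=\min_X\delta>0$. Fix $t\in(0,\rho)$, suppose that
$\eps g<t$, and consider the compact sets
\[
V_\eps:=\{0\leq f\leq t,\ \delta-f\leq\theta_\eps\},\qquad
V:=\{0\leq f\leq t,\ \delta=f\}.
\]
Clearly $\limsup_{\eps\to0^+}|V_\eps|\leq|V|$.

\vskip 0.08in
\noindent{\tt Step~1.} We compare $S_\eps$ with $V_\eps$, using the needles of
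$f$. Let $y\in S_\eps$ and let $x$ attain the maximum in \eqref{fX}. Since
$f(x)\geq\delta(x)=f(y)+d(x,y)$, a minimising segment from $y$ to $x$ is
ascending for $f$, and it reaches the level $\rho$. Along it $\delta-f$ does not
increase. Hence its points with $\eps g<f<t$ belong to $V_\eps$. Also, by
Proposition~\ref{needle}(b), a.e.\ $y\in S_\eps$ is a strain point of $f$.

Suppose that $y\in S_\eps$ lies on a needle of $f$ carrying the measure $\mu'$,
with density $k$. Then $k^{1/(n-1)}$ is concave and positive on $[f(y),\rho)$.
It follows that $k(\tau)\geq(1-t/\rho)^{n-1}k(f(y))$ for $\eps g<\tau<t$, and so
\[
\mu'(V_\eps)\geq(t-\eps g)(1-t/\rho)^{n-1}k(f(y)).
\]
This holds for every point $y$ of $S_\eps$ on the needle, and the parameters of
these points lie in $(0,\eps g)$. Thus
$\mu'(S_\eps)\leq\eps g\,(t-\eps g)^{-1}(1-t/\rho)^{1-n}\mu'(V_\eps)$.
Integrating over the needles of $f$ and letting $\eps\to0^+$, we obtain
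\begin{equation}\label{shell1}
\limsup_{\eps\to0^+}\frac{|S_\eps|}{\eps}\leq g\,(1-t/\rho)^{1-n}\,\frac{|V|}{t}.
\end{equation}

\vskip 0.08in
\noindent{\tt Step~2.} We compute $|V|$, using the needles of $\delta$. We have
$f(y)=\delta(y)$ exactly when $\delta(x)=\delta(y)+d(x,y)$ for some $x\in X$.
Since $X\subseteq\mathcal{S}_\delta$, the set $V$ therefore consists of the arcs
$\gamma_N((0,t])$ of those needles which meet $X$, together with their initial
points. The latter form a null set by Proposition~\ref{needle}(b). The family of
needles meeting $X$ is measurable, since it is described a.e.\ by
$\mu_N(V)>0$, and
\[
\frac{|V|}{t}=\int_{\{N\cap X\neq\emptyset\}}\frac1t\int_0^th_N(\tau)\,d\tau\,d\nu(N).
\]
For these needles $\ell_N\geq\rho$. By concavity
$\sup h_N\leq n\mu_N(\Omega)/\ell_N\leq n\mu_N(\Omega)/\rho$, which is
$\nu$-integrable. The lemma follows from \eqref{shell1} and dominated
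convergence as $t\to0^+$.
\end{proof}

We can now carry out one step of the flow. For later use we allow the needles
to be truncated. Let $F\subseteq\Omega$ be an open set which meets every needle
in a nonempty initial arc $\gamma_N((0,\ell_N'))$. The reader interested only in
Theorem~\ref{T1} may think of $F=\Omega$. Define a measurable function $\sigma$
a.e.\ on $F$ by
\begin{equation}\label{sigma}
\sigma:=\frac{h_N(0)}{\mu_N(F)}\quad\mbox{on }N\cap F.
\end{equation}
This is the quantity $1/m_0$ of the introduction. Applying Lemma~\ref{oneD} on
each interval $(0,\ell'_N)$ and integrating gives
\begin{equation}\label{sigmaK}
\int_F(\sigma\delta)^{q-1}\leq\frac Kq\,|F|.
\end{equation}

\begin{proposition}\label{layer}
Let $\Omega$ and $F$ be as above and let $\eta>0$. There exist $C<+\infty$ and,
for each $\eps>0$, an open set $\Omega_\eps\subseteq\Omega$ and a function
$w_\eps\in W^{1,p}_0(\Omega)$ such that, with $\delta_\eps:=\delta_{\Omega_\eps}$:
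\begin{enumerate}
\item[(i)] $0\leq w_\eps\leq\eps$, and $w_\eps=\eps$ on $\Omega_\eps$;
\item[(ii)] $\displaystyle\liminf_{\eps\to0^+}\eps^{-1}\J(w_\eps)\geq|\Omega|-\frac{|F|}p-\eta$;
\item[(iii)] $0\leq\delta^q-\delta_\eps^q\leq C\eps$ in $\Omega$;
\item[(iv)] $\displaystyle\frac1q\int_F(\delta^q-\delta_\eps^q)\leq
\eps\Bigl(\int_F(\sigma\delta)^{q-1}+\eta\Bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The order in which the parameters are chosen matters. First fix $\Lambda>0$ so
large that $\Lambda^{1-p}|\Omega|\leq\eta$, and $\tau>0$ so small that
$\tau\int_\Omega\delta^{q-1}\leq\eta/2$. For $k\geq1$ let $g_k:=k\tau$ and
\[
G_k:=\bigl\{x\in F\cap\mathcal{S}_\delta:\ g_k-\tau\leq\sigma(x)^{q-1}<g_k\bigr\}.
\]
These sets are disjoint, each is a union of arcs $N\cap F$, and they cover $F$
up to a null set. Next choose finitely many nonempty compact sets
$X_k\subseteq G_k$ such that
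\begin{equation}\label{rest}
\frac{\Lambda}{q\,c_0}\,\Bigl|F\setminus\bigcup_kX_k\Bigr|\leq\frac\eta2.
\end{equation}
With $f_k:=f_{X_k}$ and $u$ the solution of \eqref{weak}, define
\[
w_\eps:=\min\Bigl\{\eps,\ \max\Bigl\{\frac u\Lambda,\ \max_k\frac{(f_k)_+}{g_k}\Bigr\}\Bigr\},
\qquad
\Omega_\eps:=\{x\in\Omega:\,u(x)>\eps\Lambda\}\cup\bigcup_k\{f_k>\eps g_k\}.
\]
Each $(f_k)_+$ is Lipschitz, has compact support and vanishes outside $\Omega$.
Hence $w_\eps\in W^{1,p}_0(\Omega)$, and (i) is clear. Lemma~\ref{sublevel}
gives (iii) with $C:=\Lambda/c_0$.

If $x\in X_k$ then $f_k>\eps g_k$ on $B(x,\delta(x)-\eps g_k)$, so
$\delta_\eps(x)\geq\delta(x)-\eps g_k$. Therefore
\[
\frac1q(\delta^q-\delta_\eps^q)\leq\eps g_k\delta^{q-1}
\leq\eps(\sigma^{q-1}+\tau)\delta^{q-1}\quad\mbox{on }X_k.
\]
On the rest of $F$ we use (iii) and \eqref{rest}. This proves (iv).

We turn to (ii). Since $u>0$ in $\Omega$, we have
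$\eps^{-1}\int w_\eps\to|\Omega|$. Where $u>\eps\Lambda$ the gradient of
$w_\eps$ vanishes. Elsewhere in $\Omega$ we have
$\delta\leq\theta_\eps:=(\eps\Lambda/c_0)^{1/q}$, by Lemma~\ref{sublevel}. The
gradient of a maximum coincides a.e.\ with that of a function attaining it, so
\[
\int|\nabla w_\eps|^p\leq\Lambda^{-p}\int|\nabla\min\{u,\eps\Lambda\}|^p
+\sum_kg_k^{-p}\,\bigl|\{0<f_k<\eps g_k\}\cap\{\delta\leq\theta_\eps\}\bigr|.
\]
By \eqref{sub} the first term is at most $\eps\Lambda^{1-p}|\Omega|\leq\eps\eta$.
A needle which meets $X_k$ satisfies $N\cap F\subseteq G_k$. Since
$(p-1)(q-1)=1$, it also satisfies
$h_N(0)=\sigma\mu_N(F)\leq g_k^{p-1}\mu_N(G_k)$. Lemma~\ref{shell} now yields
\[
\limsup_{\eps\to0^+}\frac1\eps\int|\nabla w_\eps|^p
\leq\eta+\sum_kg_k^{1-p}\,g_k^{p-1}|G_k|\leq\eta+|F|,
\]
and (ii) follows.
\end{proof}

Because $w_\eps$ is constant on $\Omega_\eps$, it can be stacked under any test
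function on that set:
\begin{equation}\label{stack}
\J(\psi+w_\eps)=\J(\psi)+\J(w_\eps),\qquad\forall\,\psi\in\Lipc(\Omega_\eps).
\end{equation}

\section{Arbitrary open sets in every dimension}\label{s5}

\subsection{An inequality for obstacles}

\begin{definition}
A step obstacle is a lower semicontinuous function $\varphi:M\to[0,+\infty)$
which takes finitely many values and for which the open set $\{\varphi>0\}$ is
relatively compact and not dense. Its energy is
\[
\E(\varphi):=\sup\bigl\{\J(\psi):\ \psi\in\Lipc(\{\varphi>0\}),\
0\leq\psi\leq\varphi\bigr\}.
\]
\end{definition}

Note that $0\leq\E(\varphi)\leq\int\varphi$. Fix $\kappa>K$, put
$c:=1/(q\kappa)$, and for any bounded function $\varphi$ on $M$ define
\[
Q\varphi(x):=\inf_{y\in M}\bigl\{\varphi(y)+c\,d(x,y)^q\bigr\}.
\]
For a step obstacle we have $0\leq Q\varphi\leq\varphi$, and we consider the
deficit
\[
D(\varphi):=\E(\varphi)-\int_MQ\varphi.
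\]
Our aim is to show that $D\geq0$. The next lemma says that the deficit of a
nonzero obstacle can always be lowered.

\begin{lemma}\label{descent}
Let $\varphi\not\equiv0$ be a step obstacle, $\Omega:=\{\varphi>0\}$ and
$a:=\min_\Omega\varphi>0$. Then there are $\eps\in(0,a)$ and an open set
$\Omega'\subseteq\Omega$ such that
$D\bigl((\varphi-\eps)\mathbf{1}_{\Omega'}\bigr)<D(\varphi)$.
\end{lemma}

\begin{proof}
The set $\Omega$ is admissible. With $\delta:=\delta_\Omega$, write
\[
Q\varphi=\min\{c\,\delta^q,R\},\qquad
R(x):=\inf_{y\in\Omega}\bigl\{\varphi(y)+c\,d(x,y)^q\bigr\}.
\]
The function $R$ is continuous and $R\geq a$. Let
$F:=\{x\in\Omega:\,c\,\delta(x)^q<R(x)\}$, a nonempty open set.

\vskip 0.08in
\noindent{\tt Step~1.} We claim that if $x'$ precedes $x$ on a needle of
$\delta$ and $c\,\delta(x)^q\leq R(x)$, then $x'\in F$. Put $s:=d(x,x')$ and
$\vartheta:=(\delta(x')/\delta(x))^{q-1}<1$. Let $y\in\Omega$ and $r:=d(x,y)$,
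so that $d(x',y)\geq(r-s)_+$. If $r<\delta(x)$, then
\[
\delta(x')^q-d(x',y)^q\leq\int_r^{\delta(x)}q\,(t-s)_+^{q-1}\,dt
\leq\vartheta\bigl(\delta(x)^q-r^q\bigr)\leq\vartheta\,\varphi(y)/c.
\]
If $r\geq\delta(x)$, the left-hand side is nonpositive. In either case
$\varphi(y)+c\,d(x',y)^q\geq c\,\delta(x')^q+(1-\vartheta)a$, which proves the
claim.

Since $R\geq a$, it follows that $F$ meets every needle in a nonempty initial
arc. Moreover $\{x\in\Omega:\,c\,\delta^q=R\}$ meets each needle at most once,
so it has measure zero. We may therefore apply Proposition~\ref{layer}, with
$\eta>0$ to be chosen. For $0<\eps<a$ let
$\varphi_\eps:=(\varphi-\eps)\mathbf{1}_{\Omega_\eps}$, which is a step obstacle.

\vskip 0.08in
\noindent{\tt Step~2.} We estimate the change in $\E$. Approximate $w_\eps$ in
$W^{1,p}$ by functions $w^j\in\Lipc(\Omega)$ with $0\leq w^j\leq\eps$. If $\psi$
competes in $\E(\varphi_\eps)$, then $\psi+w^j$ competes in $\E(\varphi)$.
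Letting $j\to\infty$ and using \eqref{stack}, we get
$\E(\varphi)\geq\E(\varphi_\eps)+\J(w_\eps)$. Hence
\begin{equation}\label{gain}
\liminf_{\eps\to0^+}\frac{\E(\varphi)-\E(\varphi_\eps)}{\eps}
\geq|\Omega|-\frac{|F|}p-\eta=|\Omega\setminus F|+\frac{|F|}q-\eta.
\end{equation}

\vskip 0.08in
\noindent{\tt Step~3.} We estimate the change in $\int Q\varphi$. Outside
$\Omega$ both $Q\varphi$ and $Q\varphi_\eps$ vanish. In $\Omega$ we have
$Q\varphi_\eps\geq\min\{c\,\delta_\eps^q,R-\eps\}$. By
Proposition~\ref{layer}(iii), $\eps^{-1}(Q\varphi-Q\varphi_\eps)$ is therefore
bounded above, uniformly in $x$ and $\eps$. Furthermore, once $\eps$ is small
enough, depending on $x$,
\[
Q\varphi(x)-Q\varphi_\eps(x)\leq
\begin{cases}
c\,\bigl(\delta(x)^q-\delta_\eps(x)^q\bigr)&\mbox{if }c\,\delta(x)^q<R(x),\\[2pt]
\eps&\mbox{if }c\,\delta(x)^q>R(x).
\end{cases}
\]
These two cases cover $\Omega$ up to a null set. Apply dominated convergence to
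the positive part of the difference of the two sides, divided by $\eps$. With
Proposition~\ref{layer}(iv) and \eqref{sigmaK}, this gives
\begin{equation}\label{loss}
\limsup_{\eps\to0^+}\frac1\eps\int_M(Q\varphi-Q\varphi_\eps)
\leq|\Omega\setminus F|+\frac1\kappa\Bigl(\frac Kq\,|F|+\eta\Bigr).
\end{equation}

Subtracting \eqref{loss} from \eqref{gain}, we arrive at
\[
\liminf_{\eps\to0^+}\frac{D(\varphi)-D(\varphi_\eps)}{\eps}
\geq\frac{|F|}q\Bigl(1-\frac K\kappa\Bigr)-\eta\Bigl(1+\frac1\kappa\Bigr).
\]
The right-hand side is positive for small $\eta$, because $|F|>0$ and $\kappa>K$.
\end{proof}

\begin{theorem}\label{obstacle}
For every step obstacle $\varphi_0$ and every $\kappa>K$ we have
$\E(\varphi_0)\geq\int_MQ\varphi_0$.
\end{theorem}

\begin{proof}
Let $\Omega_0:=\{\varphi_0>0\}$ and consider the family of step obstacles
\[
\varphi_{U,t}:=(\varphi_0-t)_+\mathbf{1}_U,\qquad
U\subseteq\Omega_0\mbox{ open},\quad0\leq t\leq\max\varphi_0.
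\]
It contains $\varphi_0$. We first show that $D$ attains its infimum on this
family. Take a minimising sequence $(U_j,t_j)$. The functions $\delta_{U_j}$ are
$1$-Lipschitz and lie between $0$ and $\delta_{\Omega_0}$. After passing to a
subsequence, $t_j\to t$ and $\delta_{U_j}$ converges uniformly. The limit is
$\delta_U$, where $U\subseteq\Omega_0$ is the set on which it is positive. Each
compact subset of $U$ lies in $U_j$ for large $j$. The formula
\[
Q\varphi_{U,t}=\min\bigl\{c\,\delta_U^{\,q},\ Q\bigl((\varphi_0-t)_+\bigr)\bigr\}
\]
shows that $Q\varphi_{U_j,t_j}\to Q\varphi_{U,t}$ uniformly, and all of these
functions vanish outside $\Omega_0$.

Next let $\psi$ compete in $\E(\varphi_{U,t})$. Since $\varphi_0$ takes finitely
many values, the support of $\psi$ lies in $U_j\cap\{\varphi_0>t_j\}$ for large
$j$. Then $(\psi-|t-t_j|)_+$ competes in $\E(\varphi_{U_j,t_j})$, and it tends
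to $\psi$ in $W^{1,p}$. Hence
$\E(\varphi_{U,t})\leq\liminf_j\E(\varphi_{U_j,t_j})$, so
$\varphi:=\varphi_{U,t}$ is a minimiser.

If $\varphi\not\equiv0$, then Lemma~\ref{descent} provides the obstacle
$(\varphi-\eps)\mathbf{1}_{\Omega'}=\varphi_{\Omega',t+\eps}$, which belongs to
the family and has a smaller deficit. This is impossible. Thus $\varphi\equiv0$,
and $D(\varphi_0)\geq D(0)=0$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T1}(i).} Suppose first that $\Omega$ is
relatively compact and not dense. Take $\varphi_0:=A\mathbf{1}_\Omega$ with
$A\geq c\max\delta_\Omega^{\,q}$, $A>0$. Then $Q\varphi_0=c\,\delta_\Omega^{\,q}$
and $\E(\varphi_0)\leq T_p(\Omega)/q$. Theorem~\ref{obstacle} gives
$\int\delta_\Omega^{\,q}\leq\kappa\,T_p(\Omega)$, and we let $\kappa\searrow K$.

For general $\Omega\subsetneq M$, fix $o\in M$ and apply this to
$\Omega_j:=\{\delta_\Omega>1/j\}\cap B(o,j)$. Since
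$T_p(\Omega_j)\leq T_p(\Omega)$ and $\delta_{\Omega_j}\nearrow\delta_\Omega$,
inequality \eqref{mainp} follows by monotone convergence.

Finally, a geodesic ball $B$ of radius $r$ is $(1+o(1))$-bi-Lipschitz to the
Euclidean ball of radius $r$ as $r\to0$. By \eqref{ballvalues} and scaling,
\begin{equation}\label{smallballs}
\frac{1}{T_p(B)}\int_B\delta_B^{\,q}\longrightarrow K\quad\mbox{as }r\to0,
\end{equation}
so the constant cannot be lowered.\hfill$\Box$

\subsection{The case of equality}

We first show that a Euclidean open set whose needles are all conical consists
of balls. The argument is in the spirit of Ros's treatment \cite{Ro} of the
Heintze--Karcher inequality, but it needs no smoothness.

\begin{lemma}\label{rigid}
Let $\Omega\subseteq\R^n$ be admissible, and suppose that
$h_N(t)=h_N(0)(1-t/\ell_N)^{n-1}$ for $\nu$-a.e.\ needle $N$ of
$\delta:=\delta_\Omega$. Then every component of $\Omega$ is a ball.
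\end{lemma}

\begin{proof}
Let $v\in W^{1,2}_0(\Omega)$ solve $\Delta v=-1$. For $t>0$ define $\chi$ by
$\chi(0)=0$ and $\chi'(\tau)=(1-\tau/t)_+$, so that $0\leq\chi\leq t/2$. Let
$0\leq\zeta\in\Lipc(\Omega)$ and integrate by parts along the needles. Since
$\zeta\circ\gamma_N$ vanishes near $0$, while $h_N$ decreases to $0$ at
$\ell_N$, we get
\[
\int_\Omega\nabla\zeta\cdot\nabla(\chi\circ\delta)
=-\int\!\!\int_0^{\ell_N}(\zeta\circ\gamma_N)\,(\chi'h_N)'\,d\tau\,d\nu(N)
\geq\frac1t\int_{\{\delta<t\}}\zeta.
\]
By density we may take $\zeta=v$. The left-hand side then equals
$\int\chi\circ\delta$, and so
\begin{equation}\label{flux}
\frac2{t^2}\int_{\{\delta<t\}}v\leq|\Omega|.
\end{equation}

Fix a needle $N$ of length $\ell$ with far endpoint $e$. Then $\delta(e)=\ell$,
so $B_N:=B(e,\ell)\subseteq\Omega$. By \eqref{ball}, the function
$P_N(y):=v(y)-(\ell^2-|y-e|^2)/(2n)$ is nonnegative and harmonic in $B_N$.
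Harnack's inequality gives $P_N(y)\geq2^{1-n}P_N(e)(\ell-|y-e|)/\ell$. Thus
\[
v(\gamma_N(\tau))\geq\frac{\tau(2\ell-\tau)}{2n}+2^{1-n}P_N(e)\,\frac\tau\ell,
\qquad0<\tau<\ell.
\]
For a conical needle $h_N(0)>0$ and $h_N(0)\ell/n=\mu_N(\Omega)$, so
\[
\liminf_{t\to0^+}\frac2{t^2}\int_{\{\delta<t\}}v\,d\mu_N
\geq\mu_N(\Omega)+2^{1-n}h_N(0)P_N(e)/\ell.
\]
By \eqref{flux} and Fatou's lemma along $t=1/j$, the $\nu$-integral of the
corresponding lower limit is at most $|\Omega|=\int\mu_N(\Omega)\,d\nu$. Hence
$P_N(e)=0$ for $\nu$-a.e.\ $N$. For such a needle $P_N\equiv0$, so $v$ tends to
zero at $\partial B_N$. Since $v$ is positive and continuous in $\Omega$, the
sphere $\partial B_N$ misses $\Omega$, and $B_N$ is a component. Every component
has positive measure, and therefore contains such a needle.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T1}(ii).} Both sides of \eqref{mainp} are
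additive over components. By \eqref{ballvalues}, equality therefore holds for
disjoint unions of balls.

Conversely, suppose that equality holds and $\Omega\neq\emptyset$. Apply
Proposition~\ref{layer} with $F=\Omega$. By \eqref{stack}, followed by
\eqref{mainp} for $\Omega_\eps$,
\[
K\J(w_\eps)\leq\frac Kq\bigl(T_p(\Omega)-T_p(\Omega_\eps)\bigr)
\leq\frac1q\int_\Omega(\delta^q-\delta_\eps^q).
\]
Divide by $\eps$, then let $\eps\to0^+$ and $\eta\to0^+$. We obtain
$K|\Omega|/q\leq\int_\Omega(\sigma\delta)^{q-1}$. Thus equality holds in
\eqref{sigmaK}, and hence in Lemma~\ref{oneD} for $\nu$-a.e.\ needle.
Lemma~\ref{rigid} completes the proof.\hfill$\Box$

\section{Results for Wasserstein distances}\label{s6}

In this section $M$ is compact. Theorem~\ref{obstacle} turns out to be a dual
form of \eqref{Wq}.

\vskip 0.08in
\noindent{\it Proof of Theorem~\ref{T2}.} Fix $\kappa>K$, and let $c$ and $Q$ be
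as in Section~\ref{s5}. By Kantorovich duality \cite[Theorem~5.10]{Vi},
\begin{equation}\label{dual}
c\,W_q(\vol,\lambda)^q=\sup_{\varphi\in C^0(M)}
\Bigl\{\int_MQ\varphi-\int_M\varphi\,d\lambda\Bigr\}.
\end{equation}
Adding a constant to $\varphi$ does not change the expression in braces, so we
may assume that $\min\varphi=0$. For $\tau>0$ let
$\varphi^\tau:=\tau\sum_{k\geq1}\mathbf{1}_{\{\varphi>k\tau\}}$. This is a step
obstacle, and $\varphi-\tau\leq\varphi^\tau\leq\varphi$. By
Theorem~\ref{obstacle},
\[
\int_MQ\varphi-\int_M\varphi\,d\lambda
\leq\tau|M|+\E(\varphi^\tau)-\int_M\varphi^\tau\,d\lambda.
\]
If $\psi$ competes in $\E(\varphi^\tau)$, then $\psi\leq\varphi^\tau$
everywhere. Young's inequality gives
\[
\J(\psi)-\int_M\varphi^\tau\,d\lambda
\leq\int_M\psi\,d(\vol-\lambda)-\frac1p\|\nabla\psi\|_{L^p}^p
\leq\frac1q\,\|\lambda-\vol\|^q_{\dot W^{-1,q}}.
\]
Take the supremum over $\psi$, let $\tau\to0^+$, and use \eqref{dual}. Since
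$c=1/(q\kappa)$, this is \eqref{Wq} with $\kappa$ in place of $K$. Now let
$\kappa\searrow K$.

To see that $K$ is optimal, let $B$ be a small geodesic ball and let $u$ solve
\eqref{weak} in $B$. Define a distribution $\lambda$ by
\[
\langle\lambda,\zeta\rangle:=\int_M\zeta-\int_B|\nabla u|^{p-2}\nabla u\cdot\nabla\zeta,
\qquad\zeta\in C^\infty(M).
\]
For $\zeta\geq0$, testing \eqref{weak} with $\zeta\min\{u/\eps,1\}$ and letting
$\eps\to0^+$ shows that the last integral is at most $\int_B\zeta$. Hence
$\lambda$ is a nonnegative measure. Its total mass is $|M|$, and $\lambda(B)=0$
by \eqref{weak}. Any coupling must therefore move the mass at $x\in B$ a distance
at least $\delta_B(x)$, so $W_q(\vol,\lambda)^q\geq\int_B\delta_B^{\,q}$. On the
other hand, H\"older's inequality gives
\[
\|\lambda-\vol\|^q_{\dot W^{-1,q}}\leq\int_B|\nabla u|^p=T_p(B).
\]
In view of \eqref{smallballs}, no constant smaller than $K$ is possible in
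\eqref{Wq}.\hfill$\Box$

\end{document}
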